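\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}

\title{A Strong Orientation Theorem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nash-Williams' strong orientation theorem says that every graph can be oriented so as to keep half, rounded down, of every local edge-connectivity. We prove this theorem for hypergraphs of arbitrary rank, where a hyperedge is oriented by dividing its vertices into tails and heads. Our orientation maximizes the two-way connectivity of all pairs of vertices simultaneously, and it can be found in polynomial time. We give two applications: (1) a strong orientation theorem for graphs with capacities on the non-terminal vertices, which includes element-connectivity, and (2) an exact min-max relation for Steiner connected orientations of hypergraphs with tails and heads. The proof is an induction on the merge and trim operations of B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni. It uses neither Nash-Williams' theorem nor Mader's splitting-off theorem, so it also gives a short proof of the classical result.
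\end{abstract}

\section{Introduction}\label{sec:intro}

In 1960, Nash-Williams \cite{NW60} proved that every graph $G$ has an orientation containing $\lfloor\lambda_G(u,v)/2\rfloor$ arc-disjoint paths from $u$ to $v$ for all vertices $u$ and $v$. Here $\lambda_G(u,v)$ is the maximum number of edge-disjoint paths between $u$ and $v$. The special case in which all pairs have the same requirement is well understood and has far-reaching extensions through submodular functions \cite{Frank-book, FKK03}. The local statement has proved much harder to extend. Its proofs by Nash-Williams, Mader \cite{Mad78} and Frank \cite{Fra93} are delicate inductions, and the last two rest on Mader's splitting-off theorem.

B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni \cite{BCKK} introduced splitting-off in hypergraphs, built from two operations: merging two hyperedges at a vertex, and trimming a vertex from a hyperedge. They used it to reprove a rooted orientation theorem of Kir\'aly and Lau \cite{KL08}, and they suggested that it might lead to a simpler proof of the strong orientation theorem. In this work, we show that these two operations yield such a proof, and that the theorem itself holds for all hypergraphs in a best possible form.

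\paragraph{Hypergraphs.}
A hypergraph $H=(V,E)$ may have parallel hyperedges, and each hyperedge has at least two vertices. A hyperedge with exactly two vertices is an \emph{edge}. An \emph{end} is an incidence between a vertex and a hyperedge.

\begin{definition}
An \emph{orientation} $\vec H$ of $H$ labels every end as a \emph{tail} or a \emph{head}, so that each hyperedge has at least one of each. A \emph{directed path} is a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ of distinct vertices and hyperedges in which $v_{i-1}$ is a tail and $v_i$ is a head of $e_i$. We write $\lambda_{\vec H}(u,v)$ for the maximum number of hyperedge-disjoint directed paths from $u$ to $v$.
\end{definition}

\paragraph{Notation.}
Let $\lambda_H(u,v)$ be the maximum number of hyperedge-disjoint paths between $u$ and $v$ in $H$. For $X\subseteq V$ and distinct $u,v\in V$, define
\[
f_H(X):=\sum_{e\in E}\min\{2,\ |e\cap X|,\ |e-X|\},\qquad
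\mu_H(u,v):=\min\{f_H(X): u\in X\subseteq V-v\}.
\]
We have $\mu_H\ge\lambda_H$, with equality if all hyperedges have at most three vertices. An oriented hyperedge can carry paths across a cut in both directions only if it has two vertices on each side. Hence every orientation satisfies
\begin{equation}\label{eq:upper}
\lambda_{\vec H}(u,v)+\lambda_{\vec H}(v,u)\le\mu_H(u,v).
\end{equation}

\paragraph{The Strong Orientation Theorem.}
Our main result says that \eqref{eq:upper} is the only obstacle to two-way connectivity, for all pairs at once.

\begin{theorem}\label{thm:main}
Every hypergraph $H=(V,E)$ has an orientation $\vec H$ such that
\[
\lambda_{\vec H}(u,v)\ \ge\ \left\lfloor\frac{\mu_H(u,v)}{2}\right\rfloor\ \ge\ \left\lfloor\frac{\lambda_H(u,v)}{2}\right\rfloor\qquad\text{for all distinct }u,v\in V,
\]
and such that the numbers of tails and heads at each vertex differ by at most one. Such an orientation can be found in polynomial time.
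\end{theorem}

For graphs, this is Nash-Williams' theorem. It does not follow by applying that theorem to the incidence graph of $H$, because arc-disjoint paths in the incidence graph can share a hyperedge that has four or more vertices.

\begin{remark}\label{rem:one-head}
The orientations in \cite{FKK03, BCKK} give each hyperedge a single head. No rank-independent form of Theorem \ref{thm:main} holds in that model. If $H$ consists of $k$ copies of a hyperedge with more than $k$ vertices, then $\lambda_H\equiv k$, but some vertex is never a head. The model used here is the one that arises from orienting the incidence graph, as in the element-connectivity results of \cite{KL08}.
\end{remark}

Nash-Williams derived his theorem from a stronger one: the odd-degree vertices of a graph can be paired by new edges so that \emph{every} Eulerian orientation of the enlarged graph works. This theorem also extends.

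\begin{theorem}\label{thm:pairing}
Let $H=(V,E)$ be a hypergraph. The ends of each hyperedge can be partitioned into \emph{bundles} of size at most three, and the odd-degree vertices and odd-size bundles can be paired by a perfect matching $M$, so that the following holds. Let $\Gamma$ be the graph on the vertices and bundles that consists of $M$ and one edge for each end, joining its vertex to its bundle. Take any Eulerian orientation of $\Gamma$, and call an end a tail if its edge is directed toward its bundle and a head otherwise. The result is an orientation of $H$ as in Theorem \ref{thm:main}.
\end{theorem}

We present two applications of Theorem \ref{thm:main}.

\paragraph{Application 1: Graphs with vertex capacities.}
Let $G=(V,E)$ be a loopless multigraph, let $T\subseteq V$ be a set of terminals, and let $c$ assign a positive integer to each non-terminal. For $u,v\in T$, let $\lambda^c_G(u,v)$ be the maximum number of edge-disjoint $u$--$v$ paths such that each non-terminal $a$ lies on at most $c(a)$ of them. Define $\lambda^c_{\vec G}(u,v)$ in the same way for an orientation $\vec G$, using directed paths from $u$ to $v$. The case $c\equiv1$ is \emph{element-connectivity}.

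\begin{theorem}\label{thm:capacities}
For all $G$, $T$ and $c$, one can find in polynomial time an orientation $\vec G$ such that
\[
\lambda^c_{\vec G}(u,v)\ \ge\ \left\lfloor\frac{\lambda^{2c}_G(u,v)}{2}\right\rfloor\qquad\text{for all distinct }u,v\in T.
\]
No orientation exceeds this bound in both directions for any pair. In particular, every graph has an orientation that keeps half, rounded down, of every local element-connectivity.
\end{theorem}

The closest earlier result that we know is due to Kir\'aly and Lau \cite{KL08}. They showed that if $T$ is $2k$-element-connected, then some orientation has $k$ element-disjoint paths from a fixed root to each terminal. Theorem \ref{thm:capacities} gives both directions, all pairs, local requirements and arbitrary capacities.

Failures of a single vertex were treated by Berg and Jord\'an \cite{BJ06} and by Z.~Kir\'aly and Szigeti \cite{KS06} for Eulerian graphs. When the terminals may fail as well, the analogous uniform statement is Frank's conjecture on $k$-vertex-connected orientations \cite{Fra95}. That conjecture is true for $k=2$ \cite{Tho15} and false for $k\ge3$ \cite{DdG20}. Thus the assumption that terminals have no capacity cannot be dropped.

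\paragraph{Application 2: Steiner connected orientations.}
It is asked in \cite{BCKK} whether one can efficiently orient a hypergraph so as to maximize the connectivity among given terminals. With one head per hyperedge, even deciding whether the optimum is positive is NP-complete \cite{HS22}. Once several heads are allowed, Theorem \ref{thm:main} and \eqref{eq:upper} solve the problem for all symmetric requirements.

\begin{corollary}
Let $r$ be a symmetric non-negative integer function on pairs of vertices of $H$. There is an orientation with $\lambda_{\vec H}\ge r$ if and only if $\mu_H\ge2r$. In particular, for every set $T$ of at least two terminals,
\[
\max_{\vec H}\ \min_{u\ne v\in T}\lambda_{\vec H}(u,v)=\min_{u\ne v\in T}\lfloor\mu_H(u,v)/2\rfloor ,
\]
and an optimal orientation can be found in polynomial time.
\end{corollary}

\subsection{Proof Technique for Theorems \ref{thm:main} and \ref{thm:pairing}}

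The outline of the induction comes from the classical proofs \cite{NW60, Fra93}. If a cut with at least two vertices on each side is tight, we contract each side in turn and combine the two pairings. Otherwise, we simplify the instance at a vertex $s$ of minimum degree. Three further ideas are needed.

First, when no such cut is tight, each of them has one unit of slack. Splitting off two edges in a graph can lower a cut by two, which is why the proofs in \cite{Mad78, Fra93} need Mader's theorem to choose the pair. A merge or a trim lowers a cut by at most one, so we may perform \emph{any} such operation at $s$. Merging creates hyperedges of size three, so the induction passes through hypergraphs even when the input is a graph.

Second, the number of hyperedges leaving a set is not determined by the degrees of an orientation. We therefore prove a statement about all orientations of $\Gamma$ that are balanced at the bundles, balanced at the vertices or not. We subtract half the net outflow of a set from the number of hyperedges leaving it, and we bound this difference from below. The difference is submodular, which lets us combine contracted instances. It also does not decrease when a merge or a trim is undone.

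Third, the bundles force each hyperedge to have tails and heads in the right places. As a result, the bound holds automatically for single vertices. This matters because the only requirement that is lost when we simplify at $s$ is that of the cut around $s$.

\subsection{Proof Technique for Theorem \ref{thm:capacities}}

We give each edge its own copy of each of its non-terminal endpoints, and we replace a non-terminal $a$ by $c(a)$ parallel hyperedges on its copies. We then apply Theorem \ref{thm:main} and keep only the directions of the original edges.

\section{Preliminaries}\label{sec:prelims}

We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. A set $X\subseteq V$ is \emph{nontrivial} if $X$ and $V-X$ both have at least two vertices. Sets $X$ and $Y$ \emph{cross} if the four \emph{corners} $X\cap Y$, $X-Y$, $Y-X$ and $V-(X\cup Y)$ are non-empty. A set $X$ \emph{splits} a hyperedge that has ends both inside and outside $X$.

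Contraction will force us to allow repeated vertices. From here through Section \ref{sec:main-proof}, a hyperedge is a multiset of at least two vertices, subject to the following rule.
\begin{quote}
(N)\quad No vertex occurs more than twice in a hyperedge, and a hyperedge with a repeated vertex has at least four ends.
\end{quote}
Cardinalities such as $|e\cap X|$ count ends, and $f_H$ and $\mu_H$ are defined as before. By (N), $f_H(\{v\})$ equals the number $\deg(v)$ of ends at $v$. We define
\[
R_H(X):=\max\{\lfloor\mu_H(u,v)/2\rfloor: u\in X,\ v\in V-X\},\qquad R_H(\emptyset):=R_H(V):=0.
\]
Thus $R_H(X)=R_H(V-X)$ and $2R_H(X)\le f_H(X)$. A \emph{minimum cut} is a non-empty proper subset of $V$ minimizing $f_H$. We omit the subscript $H$ when it is clear. The first part of the next lemma is the standard skew-supermodularity of $R$ (see \cite{Frank-book}).

\begin{lemma}\label{lem:skew}
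Let $X$ and $Y$ cross. The inequality
\begin{equation}\label{eq:skew}
R(X)+R(Y)\le R(Y\cap X^*)+R(Y\cup X^*)
\end{equation}
holds for at least one $X^*\in\{X,V-X\}$. If $X$ is a minimum cut, then $R(X)=\lfloor f(X)/2\rfloor$ and \eqref{eq:skew} holds for both choices.
\end{lemma}
\begin{proof}
The first assertion says that the $R$-values of some two opposite corners sum to at least $R(X)+R(Y)$. This is invariant under swapping and complementing $X$ and $Y$. So we may assume that $R(X)\ge R(Y)$, and that $R(X)$ is attained by $u\in X\cap Y$ and $v\notin X$. The corners containing $u$ and $v$ both have value at least $R(X)$. If $v\notin Y$, they are opposite and we are done. Otherwise they are the two corners inside $Y$. A pair attaining $R(Y)$ has a vertex outside $Y$. The corner of that vertex has value at least $R(Y)$, and it is opposite to a corner inside $Y$.

Now let $X$ be a minimum cut. Every pair has $\mu\ge f(X)$, with equality for the pairs separated by $X$. Hence $R(X)=\lfloor f(X)/2\rfloor\le R(Z)$ for every non-empty proper subset $Z$. If $X$ separates a pair attaining $R(Y)$, then $R(Y)=R(X)$ and \eqref{eq:skew} follows. Otherwise that pair is separated by $Y\cap X^*$ or by $Y\cup X^*$, and \eqref{eq:skew} follows again.
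\end{proof}

Suppose that the ends are labeled as tails and heads. A hyperedge \emph{leaves} $Y$ if it has a tail in $Y$ and a head outside $Y$. Let $d^+(Y)$ be the number of hyperedges leaving $Y$. By Menger's theorem, $\lambda_{\vec H}(u,v)$ is the minimum of $d^+(Y)$ over $u\in Y\subseteq V-v$. A hyperedge that leaves both $Y$ and $V-Y$ has two ends on each side, so
\begin{equation}\label{eq:two-way}
d^+(Y)+d^+(V-Y)\le f(Y).
\end{equation}
This proves \eqref{eq:upper}. The function $d^+$ is submodular. Indeed, a hyperedge that leaves one of $X\cap Y$ and $X\cup Y$ leaves one of $X$ and $Y$, and a hyperedge that leaves both of the former leaves both of the latter.

\begin{definition}\label{def:scheme}
A \emph{pre-scheme} of $H$ is a pair $(\calB,M)$ as follows. The family $\calB$ partitions the ends of each hyperedge into \emph{bundles} of size at most three, where empty bundles are allowed, so that:
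\begin{enumerate}
\item[(B1)] the two ends of an edge form one bundle, and every larger hyperedge has a bundle of size three or at least two bundles of size two;
\item[(B2)] two ends of a hyperedge at the same vertex form a bundle of size two.
\end{enumerate}
The multiset $M$ consists of \emph{virtual edges} on the node set $V\cup\calB$, where loops are allowed. Let $\Gamma$ be the graph on $V\cup\calB$ consisting of $M$ and one edge for each end, joining its vertex to its bundle. We require all degrees in $\Gamma$ to be even. A \emph{scheme} is a pre-scheme in which $M$ is a matching and no bundle is empty.
\end{definition}

In a scheme, $M$ covers exactly the odd-degree vertices and the odd-size bundles. Every hypergraph has a scheme. To see this, make each hyperedge with at most three ends one bundle. Divide the ends of each larger hyperedge into pairs and at most one singleton, respecting (B2). Then match the nodes of odd degree arbitrarily.

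\begin{definition}
An orientation $\sigma$ of $\Gamma$ is \emph{admissible} if in-degree equals out-degree at every bundle. It labels an end as a tail if its edge is directed toward the bundle, and as a head otherwise. For $Y\subseteq V$, let $\ex_\sigma(Y)$ be the sum over $v\in Y$ of the out-degree minus the in-degree of $v$ in $\Gamma$, and let
\[
g_\sigma(Y):=d^+_\sigma(Y)-\tfrac12\ex_\sigma(Y).
\]
A scheme is \emph{feasible}, or \emph{good}, if $g_\sigma(Y)\ge R(Y)$ for every admissible $\sigma$ and every $Y\subseteq V$.
\end{definition}

The function $\ex_\sigma$ is modular and even-valued, and $\ex_\sigma(V)=0$. Hence $g_\sigma$ is integer-valued and submodular, and \eqref{eq:two-way} gives
\begin{equation}\label{eq:g-two-way}
g_\sigma(Y)+g_\sigma(V-Y)\le f(Y).
\end{equation}
Reversing all edges of $\sigma$ gives an admissible orientation $-\sigma$ with
\begin{equation}\label{eq:reverse}
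g_\sigma(V-Y)=g_{-\sigma}(Y).
\end{equation}

It is convenient to write $g_\sigma(Y)$ as a sum of \emph{contributions}. A virtual edge directed from $p$ to $q$ contributes $\frac12([q\in Y]-[p\in Y])$, where a bundle is never in $Y$. A hyperedge $e$ contributes
\[
[e\text{ leaves }Y]-\tfrac12\bigl(\#\text{tails of $e$ in $Y$}-\#\text{heads of $e$ in $Y$}\bigr).
\]
Checking each value of $|e\cap Y|$ shows that the contribution of $e$ equals
\begin{align}
&\tfrac12[Y\text{ splits }e] &&\text{if $e$ has one tail and one head,}\label{eq:edge}\\
&\tfrac12[Y\text{ splits }e]-\tfrac\tau2[|e\cap Y|\ge2] &&\text{if $|e|=3$ and $\#\text{tails}-\#\text{heads}=\tau\in\{\pm1\}$.}\label{eq:triple}
\end{align}

In a scheme, a bundle meets at most one virtual edge. So under an admissible orientation, \emph{every bundle of size at least two contains a tail and a head}. By (B1), so does every hyperedge.

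\begin{lemma}\label{lem:trivial}
In every scheme, $g_\sigma(Y)\ge R(Y)$ for every admissible $\sigma$ and every set $Y$ that is not nontrivial.
\end{lemma}
\begin{proof}
Both sides are zero for $Y\in\{\emptyset,V\}$. By \eqref{eq:reverse}, it remains to consider $Y=\{v\}$. A hyperedge with one end at $v$ leaves $Y$ exactly when that end is a tail, so it contributes $\frac12$. If a hyperedge has two ends at $v$, they form a bundle and hence are a tail and a head. By (B1), this hyperedge has another bundle of size at least two, which contains a head outside $Y$. So it contributes $1$. There is one virtual edge at $v$ if $\deg(v)$ is odd, and none otherwise. Therefore $g_\sigma(Y)\ge\lfloor\deg(v)/2\rfloor\ge R(Y)$.
\end{proof}

Let $\calS$ and $\calS'$ be pre-schemes of two hypergraphs on the same vertex set. We say that $\calS$ \emph{dominates} $\calS'$ if for every admissible orientation $\sigma$ of $\calS$ there is an admissible orientation $\sigma'$ of $\calS'$ with $g_\sigma\ge g_{\sigma'}$ on all sets. This relation is transitive.

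\begin{lemma}\label{lem:shortcut}
Every pre-scheme of $H$ is dominated by a scheme of $H$.
\end{lemma}
\begin{proof}
Partition $M$ into closed trails and open trails, so that the open trails pair up the nodes of odd $M$-degree. Delete the closed trails, replace each open trail by one virtual edge between its endpoints, and discard the empty bundles, which are now isolated. The result is a scheme. Given an admissible orientation of it, direct each open trail like the edge that replaced it, and direct each closed trail cyclically. This changes no label and no difference between out-degree and in-degree.
\end{proof}

\section{Lifting Schemes through Splitting-Off}\label{sec:lifting}

We use four operations that turn $H$ into a hypergraph $H'$ on the same vertex set. Trimming and merging are the two splitting-off operations of \cite{BCKK}. We merge only edges.

\begin{enumerate}
\item \emph{Unfold}: replace a hyperedge $\{u,u,v,v'\}$, where possibly $v=v'$, by the edges $uv$ and $uv'$.
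\item \emph{Trim}: remove one end at a vertex $s$ from a hyperedge with at least three ends. We trim only when no hyperedge can be unfolded.
\item \emph{Merge}: replace two edges $su$ and $sv$ with $u\ne v$ by the hyperedge $\{s,u,v\}$.
\item \emph{Delete}: remove an edge $su$.
\end{enumerate}

All four operations preserve (N). Unfolding does not change $f$. Each of the other three lowers the value of $f$ on any set by at most one.

\begin{lemma}\label{lem:lift}
If $H'$ is obtained from $H$ by one of these operations, then every scheme of $H'$ is dominated by a scheme of $H$.
\end{lemma}
\begin{proof}
Let $\calS'$ be a scheme of $H'$. By Lemma \ref{lem:shortcut}, it suffices to construct a dominating pre-scheme of $H$. In each case we describe the pre-scheme, take an admissible orientation $\sigma$ of it, and define $\sigma'$. Everything that is not mentioned stays unchanged. In each case, all degrees of the new graph $\Gamma$ are even by inspection.

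\medskip\noindent\textbf{Unfold.}
Give $e=\{u,u,v,v'\}$ the bundles $\{u,u\}$ and $\{v,v'\}$. By symmetry, assume that $\sigma$ makes the end at $v$ a tail and the end at $v'$ a head. Let $\sigma'$ orient the two edges as $v\to u\to v'$. At most one of these edges leaves a given set, and one does so exactly when $e$ does. Also $\ex_\sigma=\ex_{\sigma'}$. Hence $g_\sigma=g_{\sigma'}$.

\medskip\noindent\textbf{Delete.}
Make the edge $su$ a bundle and add a virtual edge $su$. Obtain $\sigma'$ by removing both. By \eqref{eq:edge}, together they contribute $\frac12\pm\frac12$ if $Y$ separates $s$ from $u$, and $0$ otherwise.

\medskip\noindent\textbf{Merge.}
By (B1), the hyperedge $t=\{s,u,v\}$ is a single bundle $\beta$ of $\calS'$. Let $\beta p$ be its virtual edge. Replace $\beta$ by one bundle for each of $su$ and $sv$, and replace $\beta p$ by the virtual edge $sp$. Let $\tau=1$ if $\sigma$ directs this edge from $s$ to $p$, and $\tau=-1$ otherwise; if it is a loop, take $\tau=1$. In $\sigma'$, direct $\beta p$ from $\beta$ to $p$ if and only if $\tau=1$, and label the ends of $t$ so that $\#\text{tails}-\#\text{heads}=\tau$. Then $\sigma'$ is admissible. By \eqref{eq:edge} and \eqref{eq:triple},
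\begin{align*}
g_\sigma(Y)-g_{\sigma'}(Y)&=\tfrac12\bigl([Y\text{ splits }su]+[Y\text{ splits }sv]-[Y\text{ splits }t]\bigr)\\
&\quad+\tfrac\tau2\bigl([|t\cap Y|\ge2]-[s\in Y]\bigr).
\end{align*}
This is $\frac12\pm\frac12$ if $Y$ separates $s$ from both $u$ and $v$, and $0$ otherwise.

\medskip\noindent\textbf{Trim.}
Let $i$ be the end at $s$ that is removed from $e$, and let $e'$ be the trimmed hyperedge. There are three cases.

\emph{Case 1: $e=\{s,u,v\}$.} Add $i$ to the bundle of $e'=uv$ to obtain a bundle $\beta$, and add the virtual edge $s\beta$. Let $\tau=\#\text{tails}-\#\text{heads}$ in $e$ under $\sigma$. Then $\tau=1$ if the virtual edge is directed from $\beta$ to $s$, and $\tau=-1$ otherwise. Obtain $\sigma'$ by removing this virtual edge and orienting $uv$ arbitrarily. By \eqref{eq:edge} and \eqref{eq:triple},
\[
g_\sigma(Y)-g_{\sigma'}(Y)=\tfrac12\bigl([Y\text{ splits }e]-[Y\text{ splits }uv]\bigr)+\tfrac\tau2\bigl([s\in Y]-[|e\cap Y|\ge2]\bigr).
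\]
Again this is $\frac12\pm\frac12$ if $Y$ separates $s$ from both $u$ and $v$, and $0$ otherwise.

\emph{Case 2: $|e|\ge4$ and $s$ occurs once in $e$.} Add the bundle $\beta=\{i\}$ and the virtual edge $s\beta$. Condition (B1) is inherited, since $e'$ has at least three ends. The two edges at $\beta$ form a directed cycle in $\sigma$. Obtain $\sigma'$ by removing it. Then $\ex_\sigma=\ex_{\sigma'}$, and $e$ leaves every set that $e'$ leaves.

\emph{Case 3: $s$ occurs twice in $e$.} Here $|e|\ge5$, because $e$ cannot be unfolded. Let $i'$ be the other end of $e$ at $s$, and let $\beta'$ be its bundle in $\calS'$. Replace $\beta'$ by the two bundles $\{i,i'\}$ and $\beta:=\beta'-i'$. The bundle $\beta$ may be empty, and it inherits the virtual edge at $\beta'$, if there is one. Add the virtual edge $s\beta$.

Condition (B2) holds, since $\beta'$ was not the bundle of a repeated vertex of $e'$. If $|\beta'|=3$, then $\{i,i'\}$ and $\beta$ are two bundles of size two. Otherwise, (B1) for $e'$ provides a bundle of size at least two other than $\beta'$, and it survives alongside $\{i,i'\}$. Thus (B1) holds.

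The two edges at $\{i,i'\}$ form a directed cycle in $\sigma$. Obtain $\sigma'$ by removing this cycle and letting the new virtual edge $s\beta$ play the role of the end $i'$. Then $\sigma'$ is admissible and $\ex_\sigma=\ex_{\sigma'}$. Under $\sigma$, the vertex $s$ is both a tail and a head of $e$, and all other ends have the same labels as under $\sigma'$. So $e$ leaves every set that $e'$ leaves.
\end{proof}

\section{Combining Schemes across a Cut}\label{sec:gluing}

Let $X$ be a nontrivial set. We define two smaller hypergraphs. The hypergraph $H_1$ has vertex set $X+w$, where $w$ is a new vertex. For each hyperedge $e$ meeting $X$, it has a hyperedge $e_1$ consisting of the ends of $e$ in $X$ and $\min\{2,|e\cap X|,|e-X|\}$ ends at $w$. The hypergraph $H_2$ on $(V-X)+x$, with hyperedges $e_2$, is defined symmetrically. A hyperedge $e$ split by $X$ has at least one of the following types.
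\begin{enumerate}
\item[(i)] $|e\cap X|=1$. Then $e_1$ is an edge, and $e_2$ is $e$ with its end in $X$ moved to $x$.
\item[(ii)] $|e-X|=1$. Then $e_2$ is an edge, and $e_1$ is $e$ with its end outside $X$ moved to $w$.
\item[(iii)] $|e\cap X|\ge2$ and $|e-X|\ge2$. Then $w$ occurs twice in $e_1$, and $x$ occurs twice in $e_2$.
\end{enumerate}
It follows that $H_1$ and $H_2$ satisfy (N), that $\deg(w)=\deg(x)=f_H(X)$, and that $f_{H_1}(Z)=f_H(Z)$ for all $Z\subseteq X$. Every cut of $H_1$ has a side contained in $X$. Hence $\mu_{H_1}(u,v)\ge\mu_H(u,v)$ for $u,v\in X$, and $\mu_{H_1}(u,w)\ge\mu_H(u,v)$ for $u\in X$ and $v\notin X$. Therefore
\begin{equation}\label{eq:R-contract}
R_{H_1}(Z)\ge R_H(Z)\qquad\text{for all }Z\subseteq X.
\end{equation}
The symmetric statements hold for $H_2$.

\begin{lemma}\label{lem:glue}
Let $X$ be a nontrivial set such that $f_H(X)=2R_H(X)$ or $X$ is a minimum cut. If $H_1$ and $H_2$ have feasible schemes, then so does $H$.
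\end{lemma}
\begin{proof}
Let $(\calB_1,M_1)$ and $(\calB_2,M_2)$ be the two schemes. A hyperedge that is not split by $X$ keeps its bundles. A hyperedge of type (i) takes the bundles of $e_2$, and one of type (ii) takes the bundles of $e_1$; for an edge these rules agree. A hyperedge of type (iii) takes the bundles of both $e_1$ and $e_2$, except for $\{w,w\}$ and $\{x,x\}$. By (B1) for $e_1$ and $e_2$, it then has a bundle of size at least two on each side of $X$. So (B1) and (B2) hold in $H$.

Only bundles of size two have been discarded, and these meet no virtual edge. If $f_H(X)$ is even, let $M:=M_1\cup M_2$. If it is odd, then $M_1$ has an edge $pw$ and $M_2$ has an edge $xq$, and we obtain $M$ from $M_1\cup M_2$ by replacing these two edges by $pq$. This defines a scheme of $H$. Write $R$ for $R_H$.

\begin{claim}\label{claim:noncrossing}
If $\sigma$ is admissible and $Y$ does not cross $X$, then $g_\sigma(Y)\ge R(Y)$.
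\end{claim}
\begin{proof}
By \eqref{eq:reverse} and the symmetry between $H_1$ and $H_2$, we may assume that $Y\subseteq X$. We define an orientation $\sigma_1$ for the scheme of $H_1$. Each end at a vertex of $X$ keeps its label. In types (i) and (ii), the end of $e_1$ at $w$ is labeled opposite to the single end of $e$ in $X$, and like the single end of $e$ outside $X$, respectively. In type (iii), one end at $w$ is a tail and the other is a head. Virtual edges keep their directions, where $pw$ is directed away from $p$ if and only if $pq$ is. Then $\sigma_1$ is admissible and $\ex_{\sigma_1}(Y)=\ex_\sigma(Y)$.

Moreover, $e$ leaves $Y$ if and only if $e_1$ does. This is immediate for hyperedges inside $X$ and for type (ii). In types (i) and (iii), each of $e$ and $e_1$ leaves $Y$ exactly when it has a tail in $Y$. In type (i) this is because both hyperedges have a head, and only one end in $X$. In type (iii) it is because both have a bundle of size at least two outside $X$. By \eqref{eq:R-contract}, we get $g_\sigma(Y)=g_{\sigma_1}(Y)\ge R_{H_1}(Y)\ge R(Y)$.
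\end{proof}

Now let $\sigma$ be admissible and let $Y$ cross $X$. We choose $X^*\in\{X,V-X\}$ that satisfies both \eqref{eq:skew} and $g_\sigma(X^*)\le R(X)$.

If $f_H(X)=2R(X)$, then Claim \ref{claim:noncrossing} and \eqref{eq:g-two-way} give $g_\sigma(X)=g_\sigma(V-X)=R(X)$, and Lemma \ref{lem:skew} provides the choice. If $X$ is a minimum cut, then both choices satisfy \eqref{eq:skew}. In this case $g_\sigma(X)+g_\sigma(V-X)\le f_H(X)\le2R(X)+1$, and $g_\sigma$ is integer-valued, so one of the choices has $g_\sigma(X^*)\le R(X)$.

Neither $Y\cap X^*$ nor $Y\cup X^*$ crosses $X$. By submodularity, Claim \ref{claim:noncrossing} and \eqref{eq:skew},
\begin{align*}
g_\sigma(Y)&\ge g_\sigma(Y\cap X^*)+g_\sigma(Y\cup X^*)-g_\sigma(X^*)\\
&\ge R(Y\cap X^*)+R(Y\cup X^*)-R(X)\ \ge\ R(Y).\qedhere
\end{align*}
\end{proof}

\section{The Strong Orientation Theorem}\label{sec:main-proof}

We now prove the following stronger form of Theorems \ref{thm:main} and \ref{thm:pairing}.

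\begin{theorem}\label{thm:scheme}
Every hypergraph satisfying (N) has a feasible scheme, and one can be found in polynomial time.
\end{theorem}
\begin{proof}
We use lexicographic induction on three quantities: the number of vertices, the number of ends, and the number of hyperedges with a repeated vertex. If $|V|\le3$, then every scheme is feasible by Lemma \ref{lem:trivial}. Let $|V|\ge4$. We first dispose of three cases.

If $H$ has an isolated vertex $s$, we remove it and keep the scheme given by induction. Neither $g_\sigma(Y)$ nor $R(Y)$ depends on whether $s\in Y$. If some hyperedge can be unfolded, we unfold it and apply induction and Lemma \ref{lem:lift}; the function $R$ does not change. If some nontrivial set $X$ is a minimum cut or has $f(X)=2R(X)$, we apply induction to $H_1$ and $H_2$ and use Lemma \ref{lem:glue}.

We may now assume that
\begin{equation}\label{eq:slack}
f_H(Z)\ge2R_H(Z)+1\qquad\text{for every nontrivial }Z,
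\end{equation}
and that some vertex $s$ with $\deg(s)\ge1$ forms a minimum cut. We obtain $H'$ as follows.
\begin{itemize}
\item If $s$ lies in a hyperedge with at least three ends, we trim one end at $s$ from it.
\item Otherwise, if $s$ has two distinct neighbors $u$ and $v$, we merge two edges $su$ and $sv$.
\item Otherwise, all hyperedges at $s$ are edges to a single vertex $u$, and we delete one of them.
\end{itemize}
In each case, $H'$ has fewer ends than $H$.

\begin{claim}\label{claim:requirement}
We have $R_{H'}(Y)\ge R_H(Y)$ for every nontrivial $Y$.
\end{claim}
\begin{proof}
First, $R_H(Y)$ is attained by a pair that avoids $s$. Indeed, suppose it is attained by $s$ and $b$, and let $a\ne s$ lie on the same side of $Y$ as $s$. Since $\{s\}$ is a minimum cut, $\mu_H(a,b)\ge\deg(s)\ge\mu_H(s,b)$.

It therefore suffices to show that $f_{H'}(Z)\ge2\lfloor\mu_H(a,b)/2\rfloor$ whenever $Z$ separates two vertices $a,b\ne s$. If $Z$ is nontrivial, then \eqref{eq:slack} gives $f_{H'}(Z)\ge f_H(Z)-1\ge2R_H(Z)$, as required. Otherwise we may assume that $Z=\{a\}$. Then $f_{H'}(Z)$ is the degree of $a$ in $H'$. This equals $f_H(Z)\ge\mu_H(a,b)$, unless we deleted an edge $su$ and $a=u$. In that case all edges at $s$ go to $u$, so
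\[
f_{H'}(\{u\})=f_H(\{u\})-1\ge f_H(\{u,s\})\ge\mu_H(u,b).\qedhere
\]
\end{proof}

By induction, $H'$ has a feasible scheme. By Lemma \ref{lem:lift}, it is dominated by a scheme of $H$. This scheme satisfies $g_\sigma(Y)\ge R_H(Y)$ for nontrivial $Y$ by Claim \ref{claim:requirement}, and for all other $Y$ by Lemma \ref{lem:trivial}. So it is feasible.

It remains to bound the run-time. The function $f$ is a cut function of the incidence graph, with capacity $1$ on every edge and capacity $2$ on every hyperedge node. So for any four vertices, one maximum flow computation minimizes $f(X)$ subject to $u,u'\in X$ and $v,v'\notin X$. We compare these minima with $2\lfloor\mu(u,v)/2\rfloor$ and with the minimum cut value. This finds a set $X$ for Lemma \ref{lem:glue} whenever one exists. The constructions in Lemmas \ref{lem:shortcut}, \ref{lem:lift} and \ref{lem:glue} take polynomial time.

The recursion branches only at Lemma \ref{lem:glue}, where $|V|-2$ is divided into the two positive parts $|V(H_1)|-2$ and $|V(H_2)|-2$. Hence it has at most $|V|$ leaves. No step increases the number of vertices or the number of ends. Every step other than unfolding decreases one of them, and the number of consecutive unfoldings is at most the number of ends. So the recursion has polynomial depth.
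\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pairing}]
Take a feasible scheme of $H$. All degrees in $\Gamma$ are even, so $\Gamma$ has an Eulerian orientation. Every such orientation $\sigma$ is admissible and has $\ex_\sigma\equiv0$. It gives every hyperedge a tail and a head, and $d^+_\sigma(Y)=g_\sigma(Y)\ge R(Y)$ for all $Y$. By Menger's theorem, $\lambda_{\vec H}(u,v)\ge\lfloor\mu_H(u,v)/2\rfloor$ for all distinct $u$ and $v$. Each vertex meets at most one virtual edge, so its numbers of tails and heads differ by at most one.
\end{proof}

\begin{remark}
If $H$ is a graph, then the bundles are its edges and $M$ is a pairing of its odd-degree vertices. Direct all virtual edges across $Y$ out of $Y$. By \eqref{eq:edge}, feasibility then says that $d_H(Y)-d_M(Y)\ge2R(Y)$, where $d$ counts the edges across $Y$. This is the odd-vertex pairing theorem of Nash-Williams \cite{NW60}.
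\end{remark}

\section{Orientations of Graphs with Vertex Capacities}\label{sec:capacities}

In this section, we prove Theorem \ref{thm:capacities} using Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:capacities}]
We may assume that $c(a)\le|E|$ for every non-terminal $a$. For each non-terminal $a$ and each edge $e$ at $a$, create a new vertex $a_e$, called a \emph{port}, and let $P_a$ be the set of ports of $a$. For a terminal $a$, let $a_e:=a$. The hypergraph $H$ has the terminals and the ports as its vertices. For each edge $e=ab$ of $G$, it has the edge $a_eb_e$, which we call a \emph{link}. For each non-terminal $a$ of degree at least two, it has $c(a)$ copies of the hyperedge $P_a$. Fix distinct $u,v\in T$.

We first show that $\mu_H(u,v)\ge\lambda^{2c}_G(u,v)$. Take a family of $\lambda^{2c}_G(u,v)$ paths as in the definition, and a set $Y$ separating $u$ from $v$ in $H$. Each path either uses an edge whose link is split by $Y$, or passes through a non-terminal $a$ along two edges whose ports lie on different sides of $Y$. Each edge is used by at most one path. For a fixed $a$, the number of paths of the second kind is at most
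\[
\min\{2c(a),\ |P_a\cap Y|,\ |P_a-Y|\}\ \le\ c(a)\cdot\min\{2,\ |P_a\cap Y|,\ |P_a-Y|\}.
\]
Summing these bounds gives $\lambda^{2c}_G(u,v)\le f_H(Y)$.

Orient $H$ by Theorem \ref{thm:main}, and give each edge of $G$ the direction of its link. There are at least $\lfloor\lambda^{2c}_G(u,v)/2\rfloor$ hyperedge-disjoint directed paths from $u$ to $v$ in $\vec H$. Their links form arc-disjoint directed walks from $u$ to $v$ in $\vec G$. Each port lies on only one link, so every visit of a walk to a non-terminal $a$ uses a copy of $P_a$. Hence the walks visit $a$ at most $c(a)$ times in total. Shortening them to paths gives $\lambda^c_{\vec G}(u,v)\ge\lfloor\lambda^{2c}_G(u,v)/2\rfloor$.

For optimality, Menger's theorem gives a set $B$ of non-terminals and a partition $V-B=Y\cup Z$, with $u\in Y$ and $v\in Z$, such that $\lambda^{2c}_G(u,v)$ equals $2c(B)$ plus the number of edges between $Y$ and $Z$. In any orientation, $\lambda^c_{\vec G}(u,v)$ is at most $c(B)$ plus the number of arcs from $Y$ to $Z$, and $\lambda^c_{\vec G}(v,u)$ is at most $c(B)$ plus the number of arcs from $Z$ to $Y$. So these two values sum to at most $\lambda^{2c}_G(u,v)$. The statement on element-connectivity follows by taking $c\equiv1$, since $\lambda^{2c}_G\ge\lambda^c_G$.
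\end{proof}

\section{Conclusion}

We extended the strong orientation theorem and the odd-vertex pairing theorem from graphs to hypergraphs, with a bound that is optimal for every pair of vertices. We also derived the corresponding theorem for graphs with capacities on the non-terminals. The proof relies on the fact that splitting-off in hypergraphs can proceed one unit at a time. We end with three questions.
\begin{enumerate}
\item Our orientation is balanced, up to one, at every vertex. Can it also be made balanced, up to one, at every hyperedge?
\item By Remark \ref{rem:one-head}, the all-pairs theorem fails when each hyperedge has one head. Does a rooted version survive? That is, given a root $r$, is there a single-head orientation with $\lfloor\lambda_H(v,r)/2\rfloor$ hyperedge-disjoint paths from every vertex $v$ to $r$? The version with a uniform requirement on a set of terminals is proved in \cite{KL08}.
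\item Our algorithm treats parallel hyperedges one by one. Is there a strongly polynomial-time algorithm when their multiplicities are given in binary?
\end{enumerate}

\end{document}
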